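\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}

\title{\bf A Short Proof that Weighted Planar Perfect Matching is in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a planar graph whose edges carry polynomially bounded integer weights. Sankowski, and independently Anari and Vazirani, proved that a minimum weight perfect matching of $G$ can be found in NC. We give a short elementary proof of this theorem. The algorithm is a single recursion on factor critical graphs:
\begin{itemize}
\item try a fixed list of weight functions, each of which cuts the graph into factor critical pieces,
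\item keep the function whose largest piece is smallest, and recurse on its pieces,
\item combine the answers by one reachability computation.
\end{itemize}
The only result on matchings that we assume is Kasteleyn's determinant formula. The proof uses neither the matching polytope nor linear programming duality. We also derive the known consequences for $f$-factors, bipartite matchings and flows.
\end{abstract}

\section{Introduction}
This paper is about finding perfect matchings in planar graphs in NC, that is, deterministically, in polylogarithmic time and with polynomially many processors. The \emph{weight} of a minimum perfect matching of a planar graph can be read from a determinant. Producing the matching itself remained open until 2017, when Sankowski~\cite{San} and Anari and Vazirani~\cite{AV1} solved the problem for polynomially bounded weights. Our aim is a simpler proof of their result, stated below as Theorem~\ref{thm:main}.

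The simplest earlier proof known to us is the second algorithm of Anari and Vazirani~\cite{AV2}. It works with faces of the perfect matching polytope, and obtains a laminar family of tight odd sets from the theory of balanced duals~\cite{CGS}. It destroys many disjoint even walks by deleting edges or shrinking odd sets, and repeats this until it has an odd set that splits the graph in a balanced way. An outer recursion then treats the two sides. The algorithm of~\cite{San} also relies on balanced duals. In addition it has procedures for removing paths of degree two vertices, for pairing up faces, for splitting the blossom tree at a separator, and for repairing matchings along alternating paths.

Two observations let us do without this machinery. The first is that the recursion should return more. For a factor critical graph $H$ we compute a perfect matching of $H-v$ for \emph{every} vertex $v$. A blossom is then prepared for any way in which it may be entered. Hence all levels of the blossom tree can be solved at once, however deep the tree is, and nothing needs to be balanced or repaired.

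The second is that the algorithm need not look for any structure in the graph. One of the weight functions $e_j\mapsto x^j \bmod p$ makes all subproblems smaller. This follows by counting equations and then counting roots of polynomials. Paths of degree two vertices need no treatment, because they are never split between subproblems.

The one fact about blossoms that we need is proved directly, by an exchange argument. The proof of the main theorem consists of Sections~\ref{sec:prelim}--\ref{sec:mpm} and the two short Appendices~\ref{app:weights} and~\ref{app:dense}. The remaining sections derive the other NC results of~\cite{San}: minimum $f$-factor, maximum bipartite matching, min-cost flow, and maximum flow with many sources and sinks.

\paragraph*{Related Work}
Kasteleyn's theorem~\cite{Kas} puts the counting of planar perfect matchings in NC, see~\cite{Vaz}. The search problem for bipartite planar graphs was solved in~\cite{MN} and~\cite{MV}. Very recently it was solved for all bipartite graphs~\cite{CGGRT}. For general graphs a quasi-NC algorithm is known~\cite{ST}.

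Several of our ingredients are borrowed. The weights $\bar w$ of Section~\ref{sec:idea}, and the description of blossoms as components of threshold graphs, come from Cygan, Gabow and Sankowski~\cite{CGS} and from Gabow~\cite{Gab}. Lemmas~\ref{lem:shrink} and~\ref{lem:pieces} are a form of Gabow's shrinking procedure for critical graphs (see also~\cite{GS}), and we claim no novelty for them. Measuring progress by the size of the regions between blossoms is Sankowski's idea~\cite{San}. Our dense sets play the role of the disjoint even cycles and walks of~\cite{MV,KM,AV1,San,AV2}. Trying a polynomial list of weight functions goes back, in this setting, to~\cite{FGT,GG}, and is also used in~\cite{AV2}. The reductions in Sections~\ref{sec:factors} and~\ref{sec:bip} are adapted from~\cite{San}.

\section{Preliminaries}\label{sec:prelim}
Graphs may have parallel edges. They have no loops unless we say so. Throughout, $n$ is the size of the input graph, and an integer is \emph{small} if its absolute value is bounded by a fixed polynomial in $n$. We write $w(F)=\sum_{e\in F}w(e)$, and $\oplus$ denotes symmetric difference. The graph $H/C$ is obtained by contracting the vertices of $C$ to one vertex and deleting the resulting loops.

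A matching is \emph{almost perfect} if it misses exactly one vertex. A graph $H$ is \emph{factor critical} if $H-v$ has a perfect matching for every vertex $v$. A \emph{table} of $H$ lists one such matching for each $v$. Given edge weights $w$, we let $\mu(v)$ be the least weight of a perfect matching of $H-v$. A table is \emph{minimum} if its entry for each $v$ has weight $\mu(v)$. We use two easy facts.
\begin{enumerate}
\item[(F1)] A factor critical graph is connected, since for every $v$ the component of $v$ is odd and all other components are even. If it has more than one vertex then all degrees are at least two, since a vertex can still be matched after one of its neighbors is deleted.
\item[(F2)] Let $C$ be a cycle of length $2k+1$ in $H$. An almost perfect matching of $H/C$ covers at most one vertex of $C$, so $k$ edges of $C$ extend it to an almost perfect matching of $H$. If it covers no vertex of $C$, the extension can miss any chosen vertex of $C$. In particular, if $H/C$ is factor critical then so is $H$.
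\end{enumerate}

\paragraph*{Basic NC Algorithms}
Reachability in a directed graph is in NC by repeated matrix squaring, and hence so are connected components. We need one further subroutine. An \emph{apex graph} is a graph with a marked vertex whose deletion leaves a planar graph. The following standard consequence of Kasteleyn's theorem is derived in Appendix~\ref{app:weights}.

\begin{corollary}\label{cor:weights}
For a factor critical apex graph with small nonnegative weights, all values $\mu(v)$ can be computed in NC.
\end{corollary}

\section{The High Level Idea: Blossoms and Pieces}\label{sec:idea}
We show that every weight function cuts a factor critical graph $H=(V,E)$ into factor critical pieces, and that a suitable weight function makes all pieces smaller.

Call $w$ \emph{balanced, with value $\mu$}, if $\mu(v)=\mu$ for all $v$. Any $w$ can be made balanced by passing to
\[
\bar w(uv)=w(uv)+\mu(u)+\mu(v).
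\]
Indeed, a perfect matching $M$ of $H-v$ has $\bar w(M)=w(M)-\mu(v)+\sum_{u\in V}\mu(u)$. So $\bar w$ is balanced with value $\sum_u\mu(u)$, and $w$ and $\bar w$ have the same minimum tables.

\begin{lemma}\label{lem:shrink}
Let $H$ be factor critical with more than one vertex, let $w$ be balanced with value $\mu$, and let $t$ be the least edge weight. Then $H$ has a cycle $C$ of odd length $2k+1$, all of whose edges weigh $t$, such that $H/C$ is factor critical and $w$ is balanced on $H/C$ with value $\mu-kt$.
\end{lemma}
\begin{proof}
No almost perfect matching weighs less than $\mu$. Call those of weight $\mu$ \emph{optimal}. Suppose that optimal matchings $M$ and $N$ miss distinct vertices $u$ and $v$. These are the only vertices of degree one in $M\oplus N$, so one component of $M\oplus N$ is an even $u$--$v$ path $Q$. The matchings $M\oplus Q$ and $N\oplus Q$ are almost perfect and have total weight $2\mu$. Therefore
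\begin{equation}\label{eq:swap}
M\oplus Q \text{ is optimal and misses } v.
\end{equation}

Apply this to the ends of an edge $uv$ of weight $t$, and let $C$ be the odd cycle $Q+uv$. Then $R=M\setminus C$ is a perfect matching of $H-V(C)$. For $x\in V(C)$, let $M_x$ consist of $R$ and the perfect matching of the path $C-x$. For every edge $xy$ of $C$, the matchings of $C-x$ and $C-y$ and the edge $xy$ partition the edges of $C$, so
\[
w(M_x)+w(M_y)+w(xy)=2w(R)+w(C).
\]
For the edge $uv$ the left side is $2\mu+t$, because $M_u=M$ and $M_v=M\oplus Q$. Thus it is $2\mu+t$ for every edge of $C$. Its three terms are at least $\mu$, $\mu$ and $t$. Hence every $M_x$ is optimal and every edge of $C$ weighs $t$.

By (F2), almost perfect matchings of $H/C$ weigh at least $\mu-kt$. It remains to attain this bound for each missed vertex. For the contracted vertex, take $R$. For $z\notin V(C)$, take an optimal matching $N'$ that misses $z$. Follow the $z$--$u$ path of $M_u\oplus N'$ from $z$ up to its first vertex $x$ on $C$. The traversed path $Q'$ has no edge of $C$, and $M_x$ agrees with $M_u$ outside $C$. So $Q'$ is the $z$--$x$ path of $M_x\oplus N'$. By~\eqref{eq:swap}, $M_x\oplus Q'$ is optimal and misses $z$. It contains the $k$ edges that match $C-x$, and its other edges form a perfect matching of $H/C-z$ of weight $\mu-kt$.
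\end{proof}

Let $w$ be balanced. The \emph{blossoms} of $w$ are the vertex sets of the components of the graphs $(V,\{e:w(e)\le t\})$, over all thresholds $t$. Under inclusion they form a tree, whose root is $V$ and whose leaves are the singletons. For a blossom $B$ that is not a singleton, let $t_B$ be the least threshold at which $B$ is a component. The \emph{piece} $H_B$ is the graph whose vertices are the children of $B$, and whose edges are the edges of weight $t_B$ that join different children. Distinct pieces share no edge, since $B$ is the smallest blossom containing both ends of any edge of $H_B$.

\begin{lemma}\label{lem:pieces}
Let $H$ be factor critical and let $w$ be balanced with value $\mu$. Then all pieces $H_B$ are factor critical, and
\[
\mu=\sum_B t_B\cdot\frac{|V(H_B)|-1}{2}.
\]
\end{lemma}
\begin{proof}
We use induction on $|V|$. If $|V|=1$, there are no pieces and $\mu=0$. Otherwise take $C$, $k$ and $t$ from Lemma~\ref{lem:shrink}. The cycle $C$ consists of lightest edges, so it lies in a piece $P$ with threshold $t$. At every threshold from $t$ on, the components in $H/C$ are the images of the components in $H$. Thus $H/C$ has the same pieces as $H$, with the same thresholds, except that $P$ becomes $P/C$, which disappears if it is a single vertex. By induction and (F2), all pieces of $H$ are factor critical. The contraction lowers both sides of the formula by $kt$, so the formula follows too.
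\end{proof}

We measure a factor critical graph with more than one vertex by
\[
\sigma(H)=|E|-|\{v\in V:\deg(v)=2\}|.
\]
A cycle has $\sigma=0$. If $H$ is not a cycle, then by (F1) its edges split into \emph{threads}. These are paths, possibly closed, whose ends have degree at least three and whose inner vertices have degree two. A thread has one more edge than it has inner vertices. So $\sigma(H)$ is the number of threads, and in particular it is positive.

Call a set of edges \emph{dense} if it has more edges than the number of vertices it touches. The next lemma is proved by breadth first search in Appendix~\ref{app:dense}. It is used only in the analysis.

\begin{lemma}\label{lem:dense}
A graph with $s$ edges and minimum degree at least three, loops allowed, contains $\Omega(s/\log s)$ pairwise disjoint dense sets.
\end{lemma}

Number the edges of $H$ as $e_1,\dots,e_m$ and fix a prime $p$ with $m^2<p\le 2m^2$. For $x\in\{0,\dots,p-1\}$ define
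\[
w_x(e_j)=x^j\bmod p .
\]

\begin{lemma}\label{lem:progress}
Let $H$ be factor critical, and neither a single vertex nor a cycle. For some $x$, every piece $P$ of $\bar w_x$ satisfies $\sigma(P)\le\bigl(1-\Omega(1/\log m)\bigr)\,\sigma(H)$.
\end{lemma}
\begin{proof}
Replace each thread by one edge, apply Lemma~\ref{lem:dense}, and put the threads back. Subdividing an edge keeps a set dense. So we obtain disjoint dense sets $D_1,\dots,D_k$ in $H$, each a union of threads, with $k=\Omega(\sigma(H)/\log m)$.

Let $D$ be one of them, and consider the equations $\sum_{e\in D,\,e\ni v}z_e=0$, one for each vertex $v$ touched by $D$. There are more unknowns than equations, so there is a nonzero solution $z\in\F_p^D$. Adding up the equations gives $\sum_{e\in D}z_e=0$, as $p$ is odd. If $D$ lies in one piece of $\bar w_x$, then $\bar w_x$ is constant on $D$, and in $\F_p$ we get
\[
0=\sum_{e\in D}z_e\bar w_x(e)
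=\sum_{e\in D}z_ew_x(e)+\sum_v\mu(v)\sum_{e\in D,\,e\ni v}z_e
=\sum_{e_j\in D}z_{e_j}x^j .
\]
Here $\mu$ is taken with respect to $w_x$. The last expression is a nonzero polynomial in $x$ of degree at most $m$, so this happens for at most $m$ values of $x$. Since $km\le m^2<p$, there is an $x$ for which no piece contains any $D_i$.

Fix this $x$. If $v$ has degree two in $H$, then $\{v\}$ is a vertex of the piece of its parent. By Lemma~\ref{lem:pieces} and (F1), both edges at $v$ belong to that piece. Consequently every piece $P$ is a union of threads of $H$, whose inner vertices still have degree two in $P$. So $\sigma(P)$ is at most the number of threads of $H$ contained in $P$. As $P$ omits a thread of each $D_i$, we have $\sigma(P)\le\sigma(H)-k$.
\end{proof}

\section{The Main Routine}\label{sec:main}
Algorithm~\ref{alg:table} tries all the functions $w_x$ and recurses on the pieces of the best one. The recursive calls receive unweighted graphs, so weights do not accumulate from one level to the next.

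\begin{algorithm}[H]
\begin{algorithmic}[1]
\If{$H$ is a cycle}
\State Return, for each $v$, the perfect matching of the path $H-v$.
\EndIf
\ForAll{$x\in\{0,\dots,p-1\}$}\Comment{In parallel}
\State Compute $\bar w_x$ by Corollary~\ref{cor:weights}, and compute its pieces.
\EndFor
\State Choose the $x$ for which the largest value of $\sigma$ on a piece is least.
\ForAll{pieces $P$ of $\bar w_x$}\Comment{In parallel}
\State Recursively compute a table of $P$.
\EndFor
\State Combine these tables by Algorithm~\ref{alg:combine} and return the result.
\end{algorithmic}
\caption{Computes a table of a factor critical apex graph $H$ with more than one vertex.}
\label{alg:table}
\end{algorithm}

The recursive calls are legal. A piece has more than one vertex and is factor critical by Lemma~\ref{lem:pieces}. To see that it is an apex graph, mark the child that contains the marked vertex of $H$, or any child if none does. The other children are disjoint connected sets that avoid the marked vertex of $H$. So they span a minor of a planar graph.

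\section{Combining the Tables of the Pieces}\label{sec:combine}
Suppose that we want to match all of a blossom $B$ except a vertex $v$. The table of $H_B$ tells us which edges to use between the children of $B$. This leaves a task of the same kind in each child. There are only polynomially many tasks $(B,v)$, so we can write down in advance which tasks each of them leads to.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Create a node $(B,v)$ for each blossom $B$ and each $v\in B$, and set $N(B,v)=\emptyset$.
\ForAll{nodes $(B,v)$ with $|B|>1$}\Comment{In parallel}
\State Let $X$ be the child of $B$ that contains $v$. Add an arc from $(B,v)$ to $(X,v)$.
\State Let $N(B,v)$ be the matching of $H_B-X$ in the table of $H_B$, viewed as edges of $H$.
\ForAll{children $Y\ne X$ of $B$}\Comment{In parallel}
\State Add an arc from $(B,v)$ to $(Y,y)$, where $y$ is the vertex of $Y$ covered by $N(B,v)$.
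\EndFor
\EndFor
\State Return, for each $v\in V$, the union of $N(B,u)$ over all nodes $(B,u)$ reachable from $(V,v)$.
\end{algorithmic}
\caption{Given balanced weights on a factor critical graph $H=(V,E)$ and a table of each piece, computes a minimum table of $H$.}
\label{alg:combine}
\end{algorithm}

\begin{lemma}\label{lem:combine}
Algorithm~\ref{alg:combine} runs in NC and returns a minimum table of $H$.
\end{lemma}
\begin{proof}
There are $O(|V|^2)$ nodes, so the algorithm is in NC. Let $M(B,v)$ be the union of the sets $N$ over all nodes reachable from $(B,v)$, including $(B,v)$ itself. We claim that $M(B,v)$ is a matching that covers exactly $B-v$. This is clear for a singleton. Otherwise, by induction, the arcs leaving $(B,v)$ supply matchings that cover $X-v$ and each $Y-y$, and $N(B,v)$ covers exactly the vertices $y$.

From $(V,v)$ we reach exactly one node of each blossom. Hence $M(V,v)$ consists of $(|V(H_B)|-1)/2$ edges of weight $t_B$ from each piece $H_B$. By Lemma~\ref{lem:pieces} its weight is $\mu$.
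\end{proof}

\begin{theorem}\label{thm:table}
Algorithm~\ref{alg:table} computes a table of a factor critical apex graph in NC.
\end{theorem}
\begin{proof}
Let $m$ be the number of edges in the initial call. By Lemma~\ref{lem:progress}, each level of the recursion multiplies $\sigma$ by at most $1-\Omega(1/\log m)$. Initially $\sigma\le m$, and a graph with $\sigma=0$ is a cycle. So there are $O(\log^2 m)$ levels, and correctness follows from Lemma~\ref{lem:combine}.

The graphs on one level share no edge, so there are at most $m$ of them. Apart from recursing, a call finds $p$ by exhaustive search, uses Corollary~\ref{cor:weights} for $p\le 2m^2$ weight functions, computes components for at most $m$ thresholds per function, and runs Algorithm~\ref{alg:combine}. All of this is in NC.
\end{proof}

\section{Minimum Perfect Matching}\label{sec:mpm}
To solve the weighted problem we add one vertex to the graph, and use the given weights for the first cut into pieces.

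\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Form $H$ by adding a marked vertex $r$, joined to every vertex of $G$ by an edge of weight $0$.
\State Compute $\bar w$ on $H$ by Corollary~\ref{cor:weights}, and compute its pieces.
\State Compute a table of each piece by Algorithm~\ref{alg:table}.\Comment{In parallel}
\State Combine the tables by Algorithm~\ref{alg:combine} and return the entry for $r$.
\end{algorithmic}
\caption{Computes a minimum weight perfect matching of a planar graph $G$ that has a perfect matching.}
\label{alg:mpm}
\end{algorithm}

\begin{theorem}\label{thm:main}
Given a planar graph $G$ with polynomially bounded nonnegative integer edge weights $w$, one can in NC find a minimum weight perfect matching of $G$, or report that $G$ has no perfect matching.
\end{theorem}
\begin{proof}
Whether a perfect matching exists is decided by one determinant (Appendix~\ref{app:weights}). Suppose that $M$ is one. Then the apex graph $H$ of Algorithm~\ref{alg:mpm} is factor critical. Indeed, $M$ misses $r$, and to miss a vertex $v$ of $G$ we replace the edge $uv\in M$ by $ur$. As in Section~\ref{sec:main}, the pieces are factor critical apex graphs. By Theorem~\ref{thm:table} and Lemma~\ref{lem:combine}, the algorithm computes in NC a table of $H$ that is minimum for $\bar w$, and hence for $w$. Its entry for $r$ is a minimum weight perfect matching of $H-r=G$.
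\end{proof}

Planarity served only to compute the optimal weight in minors of $G$. So the same argument also proves the reduction of~\cite{AV2} from search to weighted decision, in any minor-closed class of graphs.

\section{Minimum $f$-Factors}\label{sec:factors}
In this section loops are allowed, and a loop adds two to the degree. An \emph{$f$-factor} is an edge set in which each vertex $v$ has degree $f(v)$. We use the planar gadget $\Gamma_{d,f}$ of~\cite{San}, which is defined for $d\ge f\ge 0$ and has $d$ terminals.

The graph $\Gamma_{f,f}$ consists of $f$ isolated terminals. If $\Gamma_{d,f}$ has terminals $a_1,\dots,a_d$, then $\Gamma_{d+1,f}$ is obtained by adding vertices $b_1,\dots,b_{d+1}$ and new terminals $a'_1,\dots,a'_{d+1}$. The new edges are $a_jb_j$ and $a_jb_{j+1}$ for $j\le d$, and $b_ja'_j$ for $j\le d+1$. Drawn layer by layer, the gadget is planar, with its terminals in order on the outer face. It has size $O(d^2)$.

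\begin{lemma}\label{lem:factor}
In a planar multigraph with small weights, a minimum weight $f$-factor can be found in NC whenever one exists.
\end{lemma}
\begin{proof}
We claim that deleting a set of terminals from $\Gamma_{d,f}$ leaves a graph with a perfect matching if and only if the set has size $f$. This is clear for $d=f$. In $\Gamma_{d+1,f}$, delete $a'_j$ for $j\in I$. Each remaining $a'_j$ must be matched to $b_j$. So the vertices $b_j$ with $j\in I$ must be matched to $|I|$ old terminals, and by induction $|I|=f$. Conversely, if $|I|=f\le d$, pick $k\in\{1,\dots,d+1\}\setminus I$. For $j\in I$ match $b_j$ to $a_j$ if $j<k$, and to $a_{j-1}$ if $j>k$, and finish by induction.

All $f$-factors have the same number of edges, so we may shift the weights to make them nonnegative. Compute a planar embedding~\cite{KR}. Replace each vertex $v$ by $\Gamma_{\deg(v),f(v)}$ with edges of weight zero, and attach the edge ends at $v$ to distinct terminals in their cyclic order. The new graph is planar. By the claim, its perfect matchings restrict to exactly the $f$-factors, with the same weights. Now apply Theorem~\ref{thm:main}.
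\end{proof}

\section{Maximum Bipartite Matching}\label{sec:bip}
In a bipartite graph the degrees may also be allowed to vary in intervals.

\begin{lemma}\label{lem:interval}
Let $G$ be a planar bipartite graph with small weights $w$, and let $g,h:V\to\mathbb Z$. A minimum weight edge set $F$ with $g(v)\le\deg_F(v)\le h(v)$ for all $v$ can be found in NC whenever one exists.
\end{lemma}
\begin{proof}
We may assume $0\le g(v)\le h(v)\le\deg(v)$. Double every edge, add $h(v)-g(v)$ loops of weight zero at each $v$, and find a minimum $2h$-factor by Lemma~\ref{lem:factor}. Let $Y$ be this factor without its loops. Two copies of an optimal set $F^*$ can be completed by loops to a $2h$-factor, so $Y$ exists and $w(Y)\le 2w(F^*)$.

Each degree $\deg_Y(v)$ is even and lies between $2g(v)$ and $2h(v)$. Pair up the edges of $Y$ at each vertex, always pairing two copies of the same edge with each other. This splits $Y$ into closed trails, which have even length because $G$ is bipartite. Color each trail alternately with two colors, which can be done by reachability. Each color class has degree $\deg_Y(v)/2$ at $v$ and uses at most one copy of each edge. So both classes are feasible, and the lighter one is optimal.
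\end{proof}

Taking $g=0$ and $h=1$, with weights $-w$ or $-1$, gives the following.

\begin{corollary}
In a planar bipartite graph with small weights, a maximum weight matching and a maximum cardinality matching can be found in NC.
\end{corollary}

\appendix

\section{Proof of Corollary~\ref{cor:weights}}\label{app:weights}
We rely on two classical results.
\begin{itemize}
\item Let $G$ be a simple planar graph with a variable $x_e$ for each edge. One can compute in NC signs such that the skew-symmetric matrix $A$, with $A_{uv}=\pm x_{uv}$ on edges and $0$ elsewhere, satisfies $\det A=\bigl(\sum_M\prod_{e\in M}x_e\bigr)^2$. The sum is over the perfect matchings of $G$~\cite{Kas,Vaz}.
\item The determinant of a matrix over $\mathbb Z[y]$ whose entries have small degrees and small coefficients can be computed in NC~\cite{BCP}.
\end{itemize}
Given a planar graph with small nonnegative weights, keep a lightest edge from each parallel class and set $x_e=y^{w(e)}$. The determinant vanishes exactly when there is no perfect matching. Otherwise its lowest power of $y$ is twice the minimum weight of a perfect matching.

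Now let $H$ be an apex graph with marked vertex $r$. The graph $H-r$ is planar, which gives $\mu(r)$. For $v\ne r$, the value $\mu(v)$ is the minimum, over the edges $ru$ with $u\ne v$, of $w(ru)$ plus the minimum weight of a perfect matching of the planar graph $H-\{r,u,v\}$. All these weights are computed in parallel.\qed

\section{Proof of Lemma~\ref{lem:dense}}\label{app:dense}
We use the ball growing argument of~\cite{Awe}. Let $L=4\log_{5/4}s+6$. We show that every subgraph with more than $5s/6$ edges contains a dense set of at most $L$ edges. Removing such sets one at a time then yields at least $s/(6L)$ disjoint dense sets.

The whole graph has at most $2s/3$ vertices. So a subgraph with more than $5s/6$ edges satisfies $|E|>\frac54|V|$. Among its subgraphs that satisfy this inequality, choose $K$ with the fewest vertices. Every nonempty $S\subseteq V(K)$ is touched by more than $\frac54|S|$ edges of $K$, since otherwise $K-S$ would be a smaller choice.

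Fix a root in $K$, and let $S_i$ be the set of vertices within distance $i$ of it in $K$. All edges that touch $S_i$ lie in $K[S_{i+1}]$. So either $K[S_{i+1}]$ has more edges than vertices, or $|S_{i+1}|>\frac54|S_i|$. Since $|S_i|\le s$, some $K[S_j]$ with $j\le\log_{5/4}s+1$ has more edges than vertices. A breadth first search tree of $K[S_j]$ then omits at least two of its edges. Take two such edges, together with the tree paths from their ends to the root. The result is a tree plus two edges, so it is dense, and it has at most $4j+2\le L$ edges.\qed

\section{Min-Cost Flow and Maximum Flow}
The \emph{excess} of a flow at a vertex is its inflow minus its outflow.

\begin{theorem}
Let a directed planar network have small capacities $c\ge 0$, small costs $a$, and small vertex bounds $b^-\le b^+$. A minimum cost flow whose excess at each $v$ lies in $[b^-(v),b^+(v)]$ can be found in NC whenever one exists.
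\end{theorem}
\begin{proof}
By the integrality theorem for network flows, some optimal flow is integral. We use the classical reduction to a transportation problem. Replace each arc $uv$ by $c(uv)$ new vertices. Join each of them to $u$ with weight $0$ and to $v$ with weight $a(uv)$, and require it to have degree exactly one. The resulting graph is planar and bipartite.

Let the flow on $uv$ be the number of its new vertices that choose the edge to $v$. Every integral flow within the capacities arises in this way, and its cost is the weight of the chosen edges. The degree of an original vertex $v$ is its excess plus the total capacity of the arcs leaving $v$. So the bounds on the excess are bounds on degrees, and Lemma~\ref{lem:interval} applies.
\end{proof}

The case $b^-=b^+$ is min-cost flow with vertex demands. For maximum flow with a set $S$ of sources and a set of sinks, allow nonpositive excess at the sources and nonnegative excess at the sinks, within any given limits, and require zero excess elsewhere. Give cost $-1$ to the arcs leaving $S$, cost $1$ to the arcs entering $S$, and cost $0$ to all others. The cost of a flow is then minus its value, so this problem is in NC as well.

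\end{document}
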